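\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[the biharmonic inverse source problem]{An elementary proof of stability for the biharmonic inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Li, Yao, and Zhao for the inverse source problem of $\Delta^2+V$ in $\mathbb R^3$. First, we bound the source by the data at discrete wavenumbers, using a cosine series for its spherical means. Second, we continue the data to higher wavenumbers by one application of the maximum principle in a quadrant. Meromorphic continuation of the resolvent and boundary estimates for eigenfunctions are not needed. The proof applies to bounded nonnegative potentials and replaces the double logarithm in the high frequency tail by a single one.
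\end{abstract}

\maketitle

\section{Introduction}

Let $B_R=\{x\in\mathbb R^3:|x|<R\}$ and $\Gamma=\partial B_R$. We study the biharmonic waves governed by
\begin{equation}\label{eq}
\Delta^2u(x,\kappa)+V(x)u(x,\kappa)-\kappa^4u(x,\kappa)=f(x),\quad x\in\mathbb R^3,
\end{equation}
with wavenumber $\kappa>0$. The potential $V$ is bounded and nonnegative, the source $f$ is real, and both vanish outside $B_R$. The waves are outgoing, that is,
\begin{equation}\label{rc}
\partial_rw-{\rm i}\kappa w=o(r^{-1})\quad\text{as } r=|x|\to\infty,\qquad w=u,\ \Delta u,
\end{equation}
uniformly in $x/|x|$. The inverse problem asks for $f$, given $u$ and $\Delta u$ on $\Gamma$ for a bounded set of wavenumbers.

One wavenumber does not determine a source, so the theory relies on multifrequency data. For the Helmholtz equation, stability estimates go back to Bao, Lin, and Triki \cite{BLT}. Cheng, Isakov, and Lu \cite{CIL} showed that stability increases with the bandwidth, by combining observability for the wave equation with analytic continuation in a sector. Data at the eigenfrequencies of a domain containing the source were used in \cite{EV,ACTV}, and Li, Zhai, and Zhao \cite{LZZ} derived from such data a stability estimate in inhomogeneous media.

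For \eqref{eq}--\eqref{rc}, stability was established by Li, Yao, and Zhao \cite[Theorem 3.11]{LYZ}; our numbering follows their arXiv version. They bound $f$ by a Lipschitz data term and a double logarithmic tail. Their proof, which is the only one known to us, uses the meromorphic continuation of the resolvent, Sobolev estimates in a resonance-free region, a commutator argument in the manner of Hassell and Tao \cite{HT} for the normal derivatives of eigenfunctions, Weyl's law, a spectral description of higher Sobolev norms, and a continuation lemma for a slab from \cite{LZZ}.

We prove their estimate, in the stronger form of Theorem \ref{main}, without these tools. The key observation is that the imaginary part of $\Delta u$ at the wavenumbers $m\pi/(2R)$ gives the cosine coefficients of a free wave with initial value $f$, up to square summable errors. Two explicit families of functions show that there are eigenfrequencies close to these wavenumbers. Green's formula is then needed for only a fixed finite number of eigenfunctions, so the size of their normal derivatives is irrelevant. This also settles a point about the weights in the data. The theorem in \cite{LYZ} is stated with $\kappa^4\|u\|^2+\kappa^8\|\Delta u\|^2$, while the eigenfunction bounds proved there lead to $\kappa^8\|u\|^2+\kappa^4\|\Delta u\|^2$. Our proof needs only $\kappa^2\|u\|^2+\kappa^2\|\Delta u\|^2$ and therefore gives both versions.

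Several ingredients come from earlier work. The plan of cutting off high frequencies and continuing the data analytically is that of \cite{CIL,LZZ,LYZ}, and formula \eqref{green} appears in \cite{LYZ}. Lemma \ref{trace} is due to Finch, Patch, and Rakesh \cite{FPR}. We include a short proof along the lines of the direct computations in \cite{FPR,FHR}. Liu, Shi, and Wang \cite{LSW} related the imaginary part of a biharmonic field to circular means in order to reconstruct planar sources when $V=0$. Lemma \ref{ac} is a form of the classical two-constants theorem.

Section \ref{without} treats the case $V=0$. Section \ref{with} adds the potential and proves the main theorem, and section \ref{con} contains closing comments.

\section{Stability without a potential}\label{without}

We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(B_R)$ and $L^2(\Gamma)$. Fix an integer $n\ge0$, put $s=n+1$, and let
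\[
\mathcal C_Q=\{f\in H_0^{s}(B_R):\ f\text{ is real},\ \|f\|_{H^{s}(B_R)}\le Q\}.
\]
The space $H_0^s(B_R)$ contains every $H^s$ function with compact support in $B_R$, and we require no lower bound on the distance from the support to $\Gamma$. Constants implied by $\lesssim$ depend at most on $R$, $V$, $n$, and the numbers $A,A_1$ fixed in section \ref{with}.

\subsection{Resolvent estimate}

For $g\in L^2(B_R)$, extended by zero, set
\[
G_\lambda g(x)=\int_{B_R}\frac{e^{{\rm i}\lambda|x-y|}}{4\pi|x-y|}g(y)\,{\rm d}y,\qquad
R_0(\lambda)=\frac{G_\lambda-G_{{\rm i}\lambda}}{2\lambda^2}.
\]
Since $(-\Delta-\lambda^2)G_\lambda g=g$, we have
\begin{equation}\label{lap}
\Delta R_0(\lambda)=-\tfrac12(G_\lambda+G_{{\rm i}\lambda}),
\end{equation}
and $R_0(\kappa)g$ is an outgoing solution of $\Delta^2u-\kappa^4u=g$ for $\kappa>0$. It is the only one. Indeed, if $g=0$, then $\Delta u-\kappa^2u$ is an entire outgoing solution of the Helmholtz equation and hence vanishes. Green's first identity and \eqref{rc} then give $u=0$.

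The function $|x-\cdot|^{-1}$ is bounded in $L^2(B_R)$, uniformly in $x$. By the Cauchy--Schwarz inequality, $G_\lambda$ is therefore an entire family of operators from $L^2(B_R)$ to $C(\overline{B_R})$, and
\begin{equation}\label{free}
\max_{\overline{B_R}}\big(|G_\lambda g|+|G_{{\rm i}\lambda}g|\big)\le C(R)\|g\|,\qquad \Re\lambda\ge0,\quad \Im\lambda\ge-1.
\end{equation}

\subsection{Inverse problem}

For real $f\in C_c^\infty(B_R)$, Kirchhoff's formula
\[
W^f(x,t)=\frac t{4\pi}\int_{|\omega|=1}f(x+t\omega)\,{\rm d}\omega
\]
defines a solution of the wave equation, so that $W^{\Delta f}=W^f_{tt}$. For $x\in\Gamma$ we have $W^f(x,\cdot)\in C_c^\infty(0,2R)$, and polar coordinates about $x$ give
\begin{equation}\label{polar}
\int_{B_R}f(y)q(|x-y|)\,{\rm d}y=4\pi\int_0^{2R}tW^f(x,t)q(t)\,{\rm d}t
\end{equation}
for bounded $q$. Let $\Sigma=\Gamma\times(0,2R)$.

\begin{lemma}\label{trace}
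For real $f\in C_c^\infty(B_R)$, the function $U=W^f_t$ satisfies
\[
\int_\Sigma tU^2=\frac R2\|f\|^2,\qquad \int_\Sigma tU_t^2=\frac R2\|\nabla f\|^2.
\]
\end{lemma}

\begin{proof}
For distinct $y,z\in B_R$, the function $a(x)=|x-y|^2-|x-z|^2$ is affine, has gradient of length $2|y-z|$, and vanishes at the point $(y+z)/2$ of $B_R$. By Archimedes' theorem, a zone of $\Gamma$ of width $b$ has area $2\pi Rb$. Thus, with $\psi_\delta=(2\delta)^{-1}\mathbf 1_{(-\delta,\delta)}$,
\[
\int_\Gamma\psi_\delta(a(x))\,{\rm d}\sigma(x)\le\frac{\pi R}{|y-z|},
\]
and equality holds for small $\delta$. Take $q(t)=\psi_\delta(t^2-|x-z|^2)$ in \eqref{polar}, integrate over $x\in\Gamma$, and let $\delta\to0$. Dominated convergence gives
\[
\pi R\int_{B_R}\frac{f(y)}{|y-z|}\,{\rm d}y=2\pi\int_\Gamma W^f(x,|x-z|)\,{\rm d}\sigma(x).
\]
Replacing $f$ by $-\Delta f$, we get $2\pi Rf(z)=-\int_\Gamma W^f_{tt}(x,|x-z|)\,{\rm d}\sigma(x)$. We integrate this against a real $g\in C_c^\infty(B_R)$ and use \eqref{polar} again:
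\[
\frac R2\int_{B_R}fg=-\int_\Sigma tW^f_{tt}W^g.
\]
The choice $g=f$ and an integration by parts in $t$ yield the first identity. The choice $g=-\Delta f$ yields the second.
\end{proof}

For real $f$ and $\kappa\ge0$, define
\[
S_\kappa f=\kappa\,\Im G_\kappa f\big|_\Gamma,\qquad k_m=\frac{m\pi}{2R},\quad m=0,1,2,\dots.
\]
The kernel of $S_\kappa$ is bounded, so $S_\kappa$ is a Hilbert--Schmidt operator from $L^2(B_R)$ to $L^2(\Gamma)$. If $V=0$, then $S_\kappa f=-2\kappa\,\Im\Delta u(\cdot,\kappa)|_\Gamma$ by \eqref{lap}. The next lemma is thus a stability estimate for the unperturbed problem.

\begin{lemma}\label{sample}
For $f\in\mathcal C_Q$ and $\kappa,k,K>0$, we have
\begin{gather}
\|S_\kappa f-S_kf\|_\Gamma\lesssim|\kappa-k|\,\|f\|,\label{lip}\\
\|f\|^2\lesssim\sum_{0<k_m\le K}\|S_{k_m}f\|_\Gamma^2+Q^2K^{-4s/3}.\label{free_stab}
\end{gather}
\end{lemma}

\begin{proof}
First let $f\in C_c^\infty(B_R)$ be real, and denote the norm and inner product of $L^2(\Sigma)$ by $\|\cdot\|_\Sigma$ and $\langle\cdot,\cdot\rangle$. Lemma \ref{trace} and integration by parts give
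\begin{gather*}
\|tU\|_\Sigma\le R\|f\|,\qquad \|(tU)_t\|_\Sigma=\|tU_t\|_\Sigma\le R\|\nabla f\|,\\
\|U\|_\Sigma^2=-2\langle tU,U_t\rangle\le R\|f\|\|\nabla f\|.
\end{gather*}
By \eqref{polar},
\[
S_\kappa f=\kappa\int_0^{2R}W^f\sin\kappa t\,{\rm d}t=\int_0^{2R}U\cos\kappa t\,{\rm d}t,
\]
so \eqref{lip} follows from the bound on $tU$.

The functions $\cos k_mt$ form an orthogonal basis of $L^2(0,2R)$. Let $P$ be the orthogonal projection in $L^2(\Sigma)$ that keeps the terms with $k_m\le K$. Parseval's identity gives
\[
\|PU\|_\Sigma^2=\frac1R\sum_{0<k_m\le K}\|S_{k_m}f\|_\Gamma^2,\qquad
\|(1-P)(tU)\|_\Sigma\le\frac1K\|(tU)_t\|_\Sigma.
\]
Since $\frac R2\|f\|^2=\langle PU,tU\rangle+\langle U,(1-P)(tU)\rangle$, these bounds imply
\begin{equation}\label{h1}
\|f\|^2\lesssim\sum_{0<k_m\le K}\|S_{k_m}f\|_\Gamma^2+K^{-1}\|f\|^{1/2}\|\nabla f\|^{3/2}.
\end{equation}
By density, \eqref{lip} and \eqref{h1} hold for all real $f\in H_0^1(B_R)$.

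For $f\in\mathcal C_Q$, H\"older's inequality on the Fourier side gives
\begin{equation}\label{interp}
\|\nabla f\|\lesssim\|f\|^{1-1/s}Q^{1/s}.
\end{equation}
The last term of \eqref{h1} is therefore at most a constant times $\|f\|^{2(1-\theta)}(Q^2K^{-4s/3})^\theta$, where $\theta=3/(4s)<1$. Young's inequality now gives \eqref{free_stab}.
\end{proof}

\section{Stability with a potential}\label{with}

We collect the boundary data in the vector
\[
D(\kappa)=\big(u(\cdot,\kappa),\Delta u(\cdot,\kappa)\big)\big|_\Gamma,\qquad
\|D(\kappa)\|_\Gamma^2=\|u(\cdot,\kappa)\|_\Gamma^2+\|\Delta u(\cdot,\kappa)\|_\Gamma^2.
\]

\subsection{Resolvent estimate}

By section \ref{without}, the problem \eqref{eq}--\eqref{rc} is equivalent to $u=R_0(\kappa)(f-Vu)$. By \eqref{free}, we can fix $C_0\ge1$ so large that $VR_0(\lambda)$ has norm at most $1/2$ on $L^2(B_R)$ for all $\lambda$ in the closure of the quadrant
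\[
\Omega=\{\lambda\in\mathbb C:\ \Re\lambda>C_0,\ \Im\lambda>-1\}.
\]
The Neumann series then defines $u(\cdot,\lambda)=R_0(\lambda)(1+VR_0(\lambda))^{-1}f$, which is the unique outgoing solution for real $\lambda\ge C_0$. By \eqref{lap} and \eqref{free}, $D$ is analytic in $\Omega$ and continuous on $\overline\Omega$, and
\begin{equation}\label{bounds}
\|u(\cdot,\lambda)\|\le C_1|\lambda|^{-2}\|f\|,\qquad \|D(\lambda)\|_\Gamma\le C_1\|f\|,\qquad\lambda\in\overline\Omega,
\end{equation}
for some $C_1=C_1(R)\ge1$. From now on, $A$ and $A_1$ are arbitrary fixed numbers with $C_0<A<A_1$.

\begin{lemma}\label{ac}
There is $c=c(C_0,A,A_1)>0$ with the following property. If $\|f\|\le Q$, $\ell>0$, and $\|D\|_\Gamma\le Qe^{-\ell/2}$ on $(A,A_1)$, then
\[
\|D(\kappa)\|_\Gamma\le C_1Q\kappa\,e^{-c\ell/\kappa^3},\qquad\kappa\ge A.
\]
\end{lemma}

\begin{proof}
The map $\zeta(\lambda)=(\lambda-C_0+{\rm i})^2$ takes $\Omega$ conformally onto the upper half-plane. Consider the Green potential of $I=[A,A_1]$,
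\[
h(\lambda)=\int_I\ln\bigg|\frac{\zeta(\lambda)-\overline{\zeta(\tau)}}{\zeta(\lambda)-\zeta(\tau)}\bigg|\,{\rm d}\tau
=\frac12\int_I\ln\bigg(1+\frac{4\,\Im\zeta(\lambda)\,\Im\zeta(\tau)}{|\zeta(\lambda)-\zeta(\tau)|^2}\bigg){\rm d}\tau.
\]
The singular part of the integrand is $-\ln|\lambda-\tau|$, so $h$ is continuous on $\overline\Omega$ and harmonic in $\Omega\setminus I$. It vanishes on $\partial\Omega$ and at infinity. For real $\kappa\ge A$ and $\tau\in I$, we have $\Im\zeta(\kappa)\gtrsim\kappa$, $\Im\zeta(\tau)\gtrsim1$, and $|\zeta(\kappa)-\zeta(\tau)|\lesssim\kappa^2$. Hence $h(\kappa)\gtrsim\kappa^{-3}$.

The logarithm of the norm of a vector-valued analytic function is subharmonic. Therefore
\[
\ln\frac{\|D(\lambda)\|_\Gamma}{C_1Q|\lambda|}+\frac{\ell\,h(\lambda)}{2\max h}
\]
is subharmonic in $\Omega\setminus I$. It is nonpositive on $\partial\Omega\cup I$ and tends to $-\infty$ at infinity. By the maximum principle it is nonpositive in $\Omega$, and we evaluate it at $\lambda=\kappa$.
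\end{proof}

\subsection{Inverse problem}

Let $\Delta_D$ be the Dirichlet Laplacian in $B_R$. Then $H=\Delta_D^2+V$ is the self-adjoint realization of $\Delta^2+V$ with the Navier conditions $\phi=\Delta\phi=0$ on $\Gamma$. Write its eigenvalues, with multiplicity, as $\kappa_j^4$, where $0<\kappa_1\le\kappa_2\le\cdots$. Let $\phi_j\in H^4(B_R)$ be a corresponding real orthonormal basis, and put $f_j=\int_{B_R}f\phi_j$.

As in \cite{LYZ}, the direct problem is assumed to be solvable at the finitely many $\kappa_j<C_0$, so that the data are defined. Green's formula gives, for every $j$,
\begin{equation}\label{green}
f_j=-\int_\Gamma\big(\Delta u(\cdot,\kappa_j)\,\partial_\nu\phi_j+u(\cdot,\kappa_j)\,\partial_\nu\Delta\phi_j\big)\,{\rm d}\sigma.
\end{equation}
We need two elementary facts about the eigenvalues.

\begin{lemma}\label{eig}
We have $\kappa_j\ge\frac{\pi}{2R}j^{1/3}$ for all $j$. For every large $m$, there is an index $j(m)$ with $|\kappa_{j(m)}-k_m|\lesssim1/m$.
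\end{lemma}

\begin{proof}
By the min-max principle and $V\ge0$, the number $\kappa_j^2$ is at least the $j$th eigenvalue of $-\Delta_D$, and hence at least the $j$th Dirichlet eigenvalue of the cube $(-R,R)^3$. The eigenvalues of the cube are $(\frac\pi{2R})^2|\alpha|^2$ with $\alpha\in\{1,2,\dots\}^3$, and at most $\rho^3$ such $\alpha$ satisfy $|\alpha|\le\rho$. This proves the first claim.

The function $\sin(k|x|)/|x|$ and its $x_1$-derivative solve $-\Delta\varphi=k^2\varphi$. They satisfy the Navier conditions if, respectively,
\[
\sin kR=0\qquad\text{or}\qquad\cos kR-\frac{\sin kR}{kR}=0.
\]
For even $m$, the first equation has the root $k=k_m$. For large odd $m$, the left side of the second changes sign between the points $kR=m\pi/2\pm1/m$. In both cases we obtain $k=k_m+O(1/m)$ and $\varphi\neq0$ with $\|(H-k^4)\varphi\|\le\|V\|_\infty\|\varphi\|$. Expanding $\varphi$ in the basis $\phi_j$, we find $j$ with $|\kappa_j^4-k^4|\le\|V\|_\infty$. Thus $|\kappa_j-k|\le\|V\|_\infty k^{-3}$.
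\end{proof}

We can now transfer Lemma \ref{sample} to the perturbed problem.

\begin{lemma}\label{obs}
For $f\in\mathcal C_Q$ and $K>0$, we have
\[
\|f\|^2\lesssim E(K)+Q^2K^{-4s/3},\qquad\text{where}\quad E(K)=\sum_{\kappa_j<K}\kappa_j^2\|D(\kappa_j)\|_\Gamma^2.
\]
\end{lemma}

\begin{proof}
For $\kappa\ge C_0$, \eqref{lap} gives $-2\Delta u=(G_\kappa+G_{{\rm i}\kappa})(f-Vu)$. The function $G_{{\rm i}\kappa}f$ is real. Taking imaginary parts and using \eqref{free} and \eqref{bounds}, we get
\[
\|S_\kappa f\|_\Gamma\lesssim\kappa\|D(\kappa)\|_\Gamma+\kappa^{-1}\|f\|.
\]
If $M$ is large, then by Lemma \ref{eig} the indices $j(m)$, $m>M$, are distinct and satisfy $C_0<\kappa_{j(m)}<2k_m$. By \eqref{lip},
\[
\|S_{k_m}f\|_\Gamma\lesssim\kappa_{j(m)}\|D(\kappa_{j(m)})\|_\Gamma+m^{-1}\|f\|,\qquad m>M.
\]
Inserting this in \eqref{free_stab}, with $K/2$ in place of $K$, gives
\begin{equation}\label{high}
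\|f\|^2\lesssim\sum_{m=1}^M\|S_{k_m}f\|_\Gamma^2+E(K)+Q^2K^{-4s/3}+M^{-1}\|f\|^2,
\end{equation}
with a constant independent of $M$. Fix $M$ so that the last term is absorbed by the left side.

It remains to bound the first sum. Put $b_J=\sum_{j>J}\sum_{m=1}^M\|S_{k_m}\phi_j\|_\Gamma^2$. Since the $S_{k_m}$ are Hilbert--Schmidt, $b_0<\infty$ and $b_J\to0$. Splitting $f=\sum f_j\phi_j$ at $j=J$ and using the Cauchy--Schwarz inequality, we obtain
\[
\sum_{m=1}^M\|S_{k_m}f\|_\Gamma^2\le2b_0\sum_{j=1}^J|f_j|^2+2b_J\|f\|^2.
\]
Fix $J$ so that the last term is absorbed in \eqref{high} as well. Neither $M$ nor $J$ depends on $f$, $Q$, or $K$. If $K>\kappa_J$, then \eqref{green}, applied to these $J$ eigenfunctions, gives $\sum_{j\le J}|f_j|^2\lesssim E(K)$, and the lemma follows. If $K\le\kappa_J$, it follows from $\|f\|\le Q$.
\end{proof}

We come to the main result. The estimate \eqref{double} is that of \cite[Theorem 3.11]{LYZ}.

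\begin{theorem}\label{main}
Let $C_0<A<A_1<\kappa_N$, and let $u$ solve \eqref{eq}--\eqref{rc} with $f\in\mathcal C_Q$. Put
\begin{align*}
\epsilon^2&=\sum_{j=1}^N\big(\kappa_j^4\|u(\cdot,\kappa_j)\|_\Gamma^2+\kappa_j^8\|\Delta u(\cdot,\kappa_j)\|_\Gamma^2\big),\\
\epsilon_1^2&=\sup_{A<\kappa<A_1}\big(\kappa^4\|u(\cdot,\kappa)\|_\Gamma^2+\kappa^8\|\Delta u(\cdot,\kappa)\|_\Gamma^2\big).
\end{align*}
If $0<\epsilon_1\le\min\{Q^2,e^{-e}\}$, then
\begin{equation}\label{single}
\|f\|_{L^2(B_R)}^2\lesssim\epsilon^2+\frac{Q^2}{N^{\frac13(n+1)}|\ln\epsilon_1|^{\frac1{12}(n+1)}},
\end{equation}
and in particular
\begin{equation}\label{double}
\|f\|_{L^2(B_R)}^2\lesssim\epsilon^2+\frac{Q^2}{N^{\frac13(n+1)}(\ln|\ln\epsilon_1|)^{\frac13(n+1)}}.
\end{equation}
The constants do not depend on $f$, $Q$, or $N$.
\end{theorem}

\begin{proof}
Let $\ell=|\ln\epsilon_1|$ and $K=\max\{\kappa_N,\ell^{1/4}\}$. On $(A,A_1)$ we have $\|D\|_\Gamma\le\epsilon_1\le Qe^{-\ell/2}$, so Lemma \ref{ac} applies.

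Since $\kappa_j\ge\kappa_1>0$, the terms of $E(K)$ with $j\le N$ sum to at most a constant times $\epsilon^2$. If a term with $j>N$ occurs, then $A<\kappa_N\le\kappa_j<K$. In that case $\ell=K^4$, and Lemma \ref{ac} gives $\|D(\kappa_j)\|_\Gamma\le C_1QKe^{-cK}$. By Lemma \ref{eig} there are $O(K^3)$ such terms. Lemma \ref{obs} therefore yields
\[
\|f\|^2\lesssim\epsilon^2+Q^2K^7e^{-2cK}+Q^2K^{-4s/3}\lesssim\epsilon^2+Q^2K^{-4s/3}.
\]
Finally, $K^{4s/3}\ge\kappa_N^{s}\ell^{s/12}\gtrsim N^{s/3}\ell^{s/12}$. This proves \eqref{single}, and \eqref{double} follows from $\ln\ell\le4\ell^{1/4}$.
\end{proof}

If $\epsilon_1=0$, the same proof works for every $\ell\ge1$ and gives $\|f\|\lesssim\epsilon$.

\begin{remark}
The proof used only that $\sum_{j\le N}\kappa_j^2\|D(\kappa_j)\|_\Gamma^2\lesssim\epsilon^2$ and that $\|D\|_\Gamma\le\epsilon_1$ on $(A,A_1)$. The theorem thus remains true when the weights $\kappa^4$ and $\kappa^8$ are interchanged.

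For the interchanged version alone, even the spherical means can be omitted. The standard bound $\|\partial_\nu\phi\|_\Gamma\lesssim\|\Delta\phi\|$ on $H^2\cap H_0^1$, applied to $\phi_j$ and $\Delta\phi_j$ in \eqref{green}, gives
\[
|f_j|^2\lesssim\kappa_j^8\|u(\cdot,\kappa_j)\|_\Gamma^2+\kappa_j^4\|\Delta u(\cdot,\kappa_j)\|_\Gamma^2.
\]
Since $H\lesssim\Delta_D^2$ as quadratic forms and the square root is operator monotone, we have $\sum\kappa_j^2|f_j|^2\lesssim\|\nabla f\|^2$. By \eqref{interp} and Young's inequality, $\|f\|^2\lesssim\sum_{\kappa_j<K}|f_j|^2+Q^2K^{-2s}$. This replaces Lemma \ref{obs} in the proof above, where $K^7$ becomes $K^{13}$.
\end{remark}

\section{Conclusion}\label{con}

The stability theorem of \cite{LYZ} follows from a cosine expansion of spherical means, a Neumann series, and the maximum principle. The potential contributes only square summable errors at high wavenumbers and need not be smooth. Continuing the data in a quadrant instead of a slab shows that the potential does not force a double logarithmic tail. We have not tried to optimize the exponents in \eqref{single}.

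\end{document}
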